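\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A Mergelyan theorem for $\C$-convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\C^n$ be a bounded domain with $C^1$ boundary whose sections by complex lines are connected and simply connected. We prove that every function holomorphic on $\Omega$ and continuous on $\Ob$ is a uniform limit of polynomials. Polynomials are also dense in the Bergman spaces and, for $C^2$ boundaries, in the Hardy spaces. No condition on the type of the boundary is needed. The proof regularizes along one holomorphic vector field, which has to be transverse to the complex tangent spaces but need not point out of the domain.
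\end{abstract}

\maketitle

\section{Introduction}

This paper extends the theorem on uniform polynomial approximation in smoothly bounded Jordan domains to their counterparts in $\C^n$, the $\C$-convex domains.

For a bounded domain $\Omega\subset\C^n$, let $A^k(\Omega)$ be the space of holomorphic functions whose derivatives of order at most $k$ extend continuously to $\Ob$, and put $A(\Omega)=A^0(\Omega)$. The domain has the \emph{Mergelyan property} if the functions holomorphic near $\Ob$ are dense in $A(\Omega)$. Strictly pseudoconvex domains have this property, by the work of Henkin, Kerzman and Lieb \cite{Hen69,Ker71,Lie69}. Smooth pseudoconvex domains need not have it, as the worm domains of Diederich and Forn{\ae}ss show \cite{DieFor77}. Forn{\ae}ss, Forstneri\v{c} and Wold \cite{FFW20} record as open the question whether it holds for a smooth pseudoconvex domain whose closure has a sufficiently good basis of Stein neighborhoods, for instance a uniformly $H$-convex closure.

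Two methods account for the main positive results. The first patches local approximants together by a sup-norm estimate for $\dbar$. Such estimates hold on lineally convex domains of finite type \cite{DieFis06}. They fail on general smooth pseudoconvex domains \cite{Sib80,Ber93}, and Du has recently shown that they can fail even for real-analytic boundaries \cite{Du26}. The second method composes a function with the flow of a holomorphic vector field $X$ that points out of the domain. If $r$ is a defining function, this means
\begin{equation}\label{E:outward}
\re Xr>0.
\end{equation}
Dilation of a convex domain is the simplest case. Forn{\ae}ss and Nagel \cite{ForNag77}, and Beatrous and Range \cite{BeaRan80}, combined the two methods, so that \eqref{E:outward} is needed only near the weakly pseudoconvex points.

A domain is \emph{$\C$-convex} if each of its nonempty intersections with a complex line is connected and simply connected. For a bounded domain with $C^1$ boundary in $\C^n$, $n\geq2$, this holds exactly when no complex tangent hyperplane meets the domain; see \cite{APS04,Hor94}. The boundary of such a domain may contain analytic discs, and the definition provides no field satisfying \eqref{E:outward}. Thus neither method applies as it stands. Our main result is the following.

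\begin{theorem}\label{T:Main}
Let $\Omega\subset\C^n$ be a bounded $\C$-convex domain with $C^1$ boundary. Then every $f\in A(\Omega)$ is a uniform limit on $\Ob$ of holomorphic polynomials. More generally:
\begin{itemize}
\item[(i)] Polynomials are dense in $A^k(\Omega)$ for every integer $k\geq0$.
\item[(ii)] Polynomials are dense in $\mathcal{O}(\Omega)\cap L^p(\Omega)$ for $1\leq p<\infty$.
\item[(iii)] Every bounded holomorphic function $f$ on $\Omega$ is a locally uniform limit of polynomials that are bounded on $\Omega$ by $\sup_\Omega|f|$.
\item[(iv)] If the boundary is $C^2$, polynomials are dense in the Hardy space $H^p(\Omega)$ for $0<p<\infty$.
\end{itemize}
\end{theorem}

This will follow from a criterion in which \eqref{E:outward} is replaced by a topological condition. Uniform $H$-convexity is defined in Section~\ref{S:Prelim}.

\begin{theorem}\label{T:Field}
Let $\Omega\subset\C^n$ be a bounded domain with $C^1$ boundary $b\Omega$ and defining function $r$, and let $\Ob$ be uniformly $H$-convex. Suppose that there are a holomorphic vector field $X$ near $b\Omega$ and a continuous function $\theta:b\Omega\to\R$ such that
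\begin{equation}\label{E:transversal}
e^{i\theta}Xr\ \text{ is real and negative on } b\Omega.
\end{equation}
Then \textup{(i)--(iv)} hold with functions holomorphic near $\Ob$ in place of polynomials. In particular, $\Omega$ has the Mergelyan property.
\end{theorem}

Condition \eqref{E:transversal} says only that $Xr$ has a continuous logarithm on $b\Omega$. The difference from \eqref{E:outward} is visible in the plane. For $X=z\,\partial/\partial z$ and a $C^1$ Jordan domain containing $0$, inequality \eqref{E:outward} forces the domain to be star-shaped. Condition \eqref{E:transversal} always holds, however many times the domain spirals.

The proof of Theorem~\ref{T:Main} has two parts. In the first, we average $f$ along the flow of $X$ over a ray of complex times $\tau$ that leads into $\Omega$. The ray has to change with the boundary point, and this would normally destroy holomorphy. We therefore take as weight a Gaussian in $\log\tau$, which is holomorphic on the whole Riemann surface of the logarithm and decays rapidly on every ray. By Cauchy's theorem, two such averages differ by a term that involves only values of $f$ on a compact subset of $\Omega$. The resulting Cousin problem lives on a fixed neighborhood of $\Ob$, and no estimate for $\dbar$ up to the boundary is needed. Gaussian averaging along a one-parameter group goes back to Gelfand \cite{Gel39}, and rotation of the ray of integration is familiar from Borel summation. The point here is to take the Gaussian in the logarithm of the time.

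The second part is geometric. On a $\C$-convex domain the Euler field satisfies \eqref{E:transversal}. We show that every complex tangent hyperplane can be pushed off $\Ob$ at a uniform rate, even when it touches the boundary in a large set. This makes $\Ob$ uniformly $H$-convex and polynomially convex.

Section~\ref{S:Prelim} collects notation and known facts. The averaging is carried out in Section~\ref{S:Smoothing}, where Theorem~\ref{T:Field} is proved. Section~\ref{S:Proof} contains the proof of Theorem~\ref{T:Main}. Section~\ref{S:Remarks} gives two complements and states what is left open.

\section{Preliminaries}\label{S:Prelim}

Throughout, $\Omega=\{r<0\}$ is a bounded domain, where $r\in C^1(\C^n)$ is positive outside $\Ob$ and $dr\neq0$ on $b\Omega$. Put $\delta(z)=\dist(z,b\Omega)$. We write $a\lesssim b$ for an inequality up to a constant factor; thus $-r\lesssim\delta$ on $\Omega$. For $\xi,z\in\C^n$, let $\xi\cdot z=\sum\xi_jz_j$. A holomorphic vector field is an operator $X=\sum a_j\,\partial/\partial z_j$ with holomorphic coefficients.

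Let $A^\infty(\Omega)$ be the space of holomorphic functions on $\Omega$ each of whose derivatives is bounded. Such functions extend to elements of $C_c^\infty(\C^n)$, by the extension theorem for Lipschitz domains \cite[Chapter VI]{Ste70}.

A holomorphic function $f$ is \emph{temperate} if $|f|\lesssim\delta^{-M}$ for some $M\geq0$. By the sub-mean value inequality, all the functions in Theorem~\ref{T:Main} are temperate. When $b\Omega$ is $C^2$, a function in $H^p(\Omega)$ has nontangential limits almost everywhere, its nontangential maximal function of any aperture lies in $L^p(b\Omega)$, and its $H^p$ norm is equivalent to the $L^p$ norm of its boundary values \cite{Ste72}.

For a compact set $K$, let $K_t=\{z:\dist(z,K)<t\}$. Following Chirka \cite{Chi69}, $K$ is \emph{uniformly $H$-convex} if there is a constant $C$ such that, for arbitrarily small $t>0$, some pseudoconvex open set $D$ satisfies
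\[
K_t\subset D\subset K_{Ct}.
\]
The next lemma is the standard use of this condition; compare \cite{HorWer68,Chi69}.

\begin{lemma}\label{L:smooth}
If $K=\Ob$ is uniformly $H$-convex, then every $g\in A^\infty(\Omega)$ is, for each $k$, a limit in $C^k(\Ob)$ of functions holomorphic near $\Ob$.
\end{lemma}

\begin{proof}
Extend $g$ to a function in $C_c^\infty(\C^n)$. The form $\dbar g$ vanishes to infinite order on $K$, so each of its derivatives is $O(t^N)$ on $K_{Ct}$ for every $N$. On the pseudoconvex set $D$, H\"ormander's theorem \cite{Hor65} gives a solution of $\dbar u=\dbar g$ with $\|u\|_{L^2(D)}\lesssim t^N$, because the constant in that theorem depends only on the diameter. Interior estimates for $\dbar$ on balls of radius $t$ centered in $K$ yield $\|u\|_{C^k(K)}\lesssim t^{N-n-k}$. The function $g-u$ is holomorphic on $D$. Take $N>n+k$ and let $t\to0$.
\end{proof}

Now suppose that $\Omega$ is $\C$-convex. We shall use three facts.
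\begin{itemize}
\item[(C1)] Every point outside $\Omega$ lies on a complex hyperplane that does not meet $\Omega$.
\item[(C2)] If $a,b$ are complex affine functions, $b$ has no zero on $\Ob$, and $a/b$ is not constant, then $(a/b)(\Omega)$ is simply connected.
\item[(C3)] The intersection of $\Omega$ with a complex hyperplane is connected, and $b\Omega$ is connected.
\end{itemize}
For (C1), and for (C2) with $b=1$, see \cite[\S4.6]{Hor94} or \cite[\S2.3]{APS04}. The general case of (C2) follows by a projective transformation that sends $\{b=0\}$ to infinity, since such a map takes lines to lines. For (C3), note that any two points of $\Omega$ lie in a connected subset of $\Omega$ contained in the complex line through them. The same is true of $\C^n\setminus\Omega$. Hence $\Ob$ and $\C^n\setminus\Omega$ are connected, and so is their intersection, because $\R^{2n}$ is unicoherent.

\section{Smoothing in a complex transversal direction}\label{S:Smoothing}

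In this section $X$ and $\theta$ satisfy \eqref{E:transversal}. Let $\Phi_\tau$ be the flow of $X$. It is defined and holomorphic for $\tau\in\C$ near $0$ and $z$ near $b\Omega$, and
\[
r(\Phi_\tau(z))=r(z)+2\re\bigl(\tau Xr(z)\bigr)+o(|\tau|)
\]
uniformly in $z$.

Cover $b\Omega$ by balls $U_1,\dots,U_J$ with centers $q_j\in b\Omega$, and put $\theta_j=\theta(q_j)$. If the balls are small enough, then
\begin{equation}\label{E:close}
|\theta_j-\theta_l|\leq\pi/4\qquad\text{whenever } U_j\cap U_l\neq\emptyset,
\end{equation}
and there are $c>0$ and $t_0\in(0,1)$ such that
\begin{equation}\label{E:inward}
r\bigl(\Phi_{te^{i\varphi}}(z)\bigr)\leq r(z)-ct
\qquad\bigl(z\in U_j,\ |\varphi-\theta_j|\leq\pi/4,\ 0<t\leq t_0\bigr).
\end{equation}
It matters that \eqref{E:close} holds in $\R$, and not merely modulo $2\pi$. This is the only use of the fact that $\theta$ is single-valued. Choose also an open set $U_0\Subset\Omega$ such that $U_0,\dots,U_J$ cover $\Ob$.

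For a positive integer $m$, consider the entire function
\[
\gamma_m(\sigma)=\frac1{m\sqrt\pi}\exp\Bigl(-\frac{(\sigma+m^2)^2}{m^2}\Bigr).
\]
For real $s$ and $\varphi$,
\begin{equation}\label{E:gauss}
|\gamma_m(s+i\varphi)|=e^{\varphi^2/m^2}\gamma_m(s),
\qquad
\int_{-\infty}^\infty\gamma_m(s+i\varphi)\,ds=1.
\end{equation}
For each fixed $s_1\in\R$,
\begin{equation}\label{E:tail}
\gamma_m(s_1)+\int_{s_1}^\infty\gamma_m(s)\,ds\longrightarrow0\qquad(m\to\infty).
\end{equation}

Let $f$ be a temperate holomorphic function on $\Omega$ and put $s_0=\log t_0$. Set $F_0^m=f$ on $U_0$. For $j\geq1$ and $z\in\Omega\cap U_j$, set
\begin{equation}\label{D:Fj}
F_j^m(z)=\int_{-\infty}^{s_0}f\bigl(\Phi_{\exp(s+i\theta_j)}(z)\bigr)\,\gamma_m(s+i\theta_j)\,ds.
\end{equation}

\begin{lemma}\label{L:local}
Each $F_j^m$ is holomorphic on $\Omega\cap U_j$, and each of its derivatives is bounded there. As $m\to\infty$, $F_j^m\to f$ uniformly on $U_j\cap\{r\leq-\epsilon\}$ for every $\epsilon>0$.
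\end{lemma}

\begin{proof}
We may assume that $j\geq1$. By \eqref{E:inward}, the point at which $f$ is evaluated in \eqref{D:Fj} lies in $\Omega$, at distance $\gtrsim e^s$ from $b\Omega$. If $|f|\lesssim\delta^{-M}$, the Cauchy estimates and the chain rule give
\[
\bigl|\partial_z^\alpha\bigl(f\circ\Phi_{\exp(s+i\theta_j)}\bigr)\bigr|\lesssim e^{-(M+|\alpha|)s}
\qquad\text{on }\Omega\cap U_j.
\]
Every exponential is integrable against $\gamma_m$, and the first assertion follows.

By \eqref{E:gauss},
\begin{equation}\label{E:approx}
\begin{split}
\|F_j^m-f\|\leq e^{\theta_j^2/m^2}\Bigl(&\int_{-\infty}^{s_0}\bigl\|f\circ\Phi_{\exp(s+i\theta_j)}-f\bigr\|\,\gamma_m(s)\,ds\\
&+\|f\|\int_{s_0}^\infty\gamma_m(s)\,ds\Bigr),
\end{split}
\end{equation}
where $\|\cdot\|$ is the supremum over $U_j\cap\{r\leq-\epsilon\}$. The flow keeps this set inside the compact set $\{r\leq-\epsilon\}$. So the norm under the integral sign is bounded, and it tends to $0$ as $s\to-\infty$. Now apply \eqref{E:tail}.
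\end{proof}

The functions $F_j^m$ need not extend holomorphically past $b\Omega$. Their differences do, and to a neighborhood that is independent of $m$. Put
\[
V_0=U_0,\qquad V_j=U_j\cap\{r<ct_0/2\}\quad(j\geq1).
\]
These open sets cover $\Ob$.

\begin{lemma}\label{L:cocycle}
There are holomorphic functions $F_{jl}^m$ on $V_j\cap V_l$ such that
\begin{itemize}
\item[(a)] $F_{jl}^m=F_j^m-F_l^m$ on $\Omega\cap V_j\cap V_l$,
\item[(b)] $F_{jk}^m+F_{kl}^m=F_{jl}^m$ on $V_j\cap V_k\cap V_l$,
\item[(c)] $F_{jl}^m\to0$ uniformly on $V_j\cap V_l$ as $m\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
If one of the indices is $0$, then $V_j\cap V_l\Subset\Omega$. We take (a) as the definition, and (c) follows from Lemma~\ref{L:local}. For $j,l\geq1$, define
\begin{equation}\label{D:Fjl}
F_{jl}^m(z)=i\int_{\theta_l}^{\theta_j}f\bigl(\Phi_{t_0e^{i\varphi}}(z)\bigr)\,\gamma_m(s_0+i\varphi)\,d\varphi,
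\qquad z\in V_j\cap V_l.
\end{equation}
By \eqref{E:close} and \eqref{E:inward}, this involves only values of $f$ on the compact set $\{r\leq-ct_0/2\}$. Hence $F_{jl}^m$ is holomorphic, and (c) follows from \eqref{E:gauss} and \eqref{E:tail}.

Fix $z\in\Omega\cap V_j\cap V_l$. The function $\sigma\mapsto f(\Phi_{\exp\sigma}(z))$ is bounded and holomorphic on the closed half-strip on which $\re\sigma\leq s_0$ and $\im\sigma$ lies between $\theta_l$ and $\theta_j$. On this half-strip $\gamma_m$ decays rapidly as $\re\sigma\to-\infty$. Cauchy's theorem, applied to the product of the two functions, gives (a).

If all three indices are positive, (b) is the additivity of the integral in \eqref{D:Fjl}. Otherwise the triple intersection lies in $\Omega$, and (b) follows from (a).
\end{proof}

\begin{proposition}\label{P:dense}
Suppose that \eqref{E:transversal} holds and that $\Ob$ has a basis of pseudoconvex neighborhoods. Then \textup{(i)--(iv)} of Theorem~\ref{T:Main} hold with functions in $A^\infty(\Omega)$ in place of polynomials.
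\end{proposition}

\begin{proof}
Choose a pseudoconvex open set $D$ with $\Ob\subset D\Subset\bigcup_jV_j$, and functions $\chi_j\in C_c^\infty(V_j)$ whose sum is $1$ on $D$. On $D\cap V_j$ put
\[
h_j^m=\sum_l\chi_lF_{jl}^m,
\]
each term being extended by zero. Then $h_j^m-h_l^m=F_{jl}^m$, so the forms $\dbar h_j^m$ fit together to a smooth $\dbar$-closed form $\alpha^m$ on $D$. Both $h_j^m$ and $\alpha^m$ tend to $0$ uniformly. H\"ormander's theorem gives $u^m$ with $\dbar u^m=\alpha^m$ and $u^m\to0$ in $L^2(D)$.

The functions $H_j^m=h_j^m-u^m$ are holomorphic on $D\cap V_j$ and tend to $0$ in $L^2$. They therefore tend to $0$, with all derivatives, uniformly on the compact sets $L_j=\Ob\cap\supp\chi_j$. These sets cover $\Ob$. By Lemma~\ref{L:cocycle}(a), the formulas
\[
f_m=F_j^m-H_j^m\qquad\text{on }\Omega\cap V_j
\]
define a single holomorphic function on $\Omega$. By Lemma~\ref{L:local}, $f_m\in A^\infty(\Omega)$ and $f_m\to f$ locally uniformly. It remains to compare $F_j^m$ with $f$ for $j\geq1$.

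(i), (ii). Inequality \eqref{E:approx} also holds for the norms of $C^k(\Omega\cap U_j)$ and of $L^p(\Omega\cap U_j)$, $1\leq p<\infty$. If $f$ belongs to the corresponding space on $\Omega$, the norm under the integral sign is again bounded and tends to $0$ as $s\to-\infty$. For $A^k(\Omega)$ this follows from the uniform continuity of the derivatives of $f$. For $L^p$, the maps $\Phi_\tau$ are injective and their Jacobians are bounded below, so it follows by approximating $f$ in $L^p(\Omega)$ with continuous functions of compact support. Thus $f_m\to f$ in norm.

(iii). By \eqref{E:gauss}, $|F_j^m|\leq e^{\theta_j^2/m^2}\sup|f|$. Hence $\limsup_m\sup|f_m|\leq\sup|f|$, and it suffices to multiply the $f_m$ by suitable constants tending to $1$.

(iv). Formula \eqref{D:Fj} also gives the boundary value of $F_j^m$ at $q\in b\Omega\cap U_j$. By \eqref{E:inward}, the curve $t\mapsto\Phi_{te^{i\theta_j}}(q)$ lies in a nontangential approach region at $q$ of fixed aperture. So $|F_j^m(q)|$ is bounded by a fixed multiple of the nontangential maximal function of $f$, and $F_j^m(q)$ tends to the nontangential limit of $f$ wherever that limit exists. Dominated convergence gives $f_m\to f$ in $L^p(b\Omega)$.
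\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Field}]
A uniformly $H$-convex set has a basis of pseudoconvex neighborhoods. Apply Proposition~\ref{P:dense} and then Lemma~\ref{L:smooth}. In (iii), multiply once more by constants tending to $1$.
\end{proof}

\section{Proof of Theorem \ref{T:Main}}\label{S:Proof}

Let $\Omega$ be $\C$-convex. After a translation, $0\in\Omega$. From now on
\[
X=\sum_{j=1}^nz_j\frac{\partial}{\partial z_j}.
\]
A complex hyperplane through $q\in b\Omega$ that misses $\Omega$ lies in the real tangent hyperplane at $q$, so it is the complex tangent hyperplane. By (C1), the complex tangent hyperplane does miss $\Omega$. In particular it misses $0$, which means that $Xr(q)\neq0$. It can therefore be written as
\[
\Pi_q=\{z:\xi(q)\cdot z=1\},
\qquad
\xi(q)=\frac{\bigl(r_{z_1}(q),\dots,r_{z_n}(q)\bigr)}{Xr(q)},
\]
and $\xi$ is continuous on $b\Omega$.

\begin{lemma}\label{L:log}
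The field $X$ satisfies \eqref{E:transversal}.
\end{lemma}

\begin{proof}
Put $\omega=-\overline{Xr}/|Xr|$ on $b\Omega$, so that $\omega Xr<0$. For a small fixed $t_1>0$ and all $q\in b\Omega$, the point $1+t_1\omega(q)$ lies in the slice
\[
\Omega_q=\{\lambda\in\C:\lambda q\in\Omega\}.
\]
This slice is connected and simply connected, contains $0$, and omits $1$. Let $\Lambda_q$ be the branch of $\log(1-\lambda)$ on $\Omega_q$ that vanishes at $0$, and set
\[
\theta(q)=\pi+\im\Lambda_q\bigl(1+t_1\omega(q)\bigr).
\]
Then $e^{i\theta}=\omega$. A path in $\Omega_q$ from $0$ to $1+t_1\omega(q)$ has a neighborhood that lies in $\Omega_{q'}$ for all $q'$ close to $q$. Continuing the logarithm along this path shows that $\theta$ is continuous.
\end{proof}

We turn to the neighborhoods of $\Ob$. Let
\[
T_q=\Pi_q\cap\Ob\subset b\Omega
\]
be the contact set of $\Pi_q$. To move $\Pi_q$ off $\Ob$, we need one direction that points outward at all points of $T_q$.

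\begin{lemma}\label{L:halfplane}
For each $q\in b\Omega$ there is $v\in\C$ such that $\re\bigl(v\,Xr(p)\bigr)>0$ for all $p\in T_q$.
\end{lemma}

\begin{proof}
Write $T=T_q$. For a complex affine function $b$ without zeros on $\Ob$, put
\[
\psi_b(z)=\frac{\xi(q)\cdot z-1}{b(z)},
\qquad
h_b=b\,Xr.
\]
The zero set of $\psi_b$ in $\Ob$ is $T$. For $p\in T$ we have $\psi_b(\lambda p)=(\lambda-1)/b(\lambda p)$. Hence, for small $w$, the equation $\psi_b(\lambda p)=w$ has a solution $\lambda=1+b(p)w+O(|w|^2)$. This solution satisfies
\begin{equation}\label{E:sector}
r(\lambda p)=2\re\bigl(w\,h_b(p)\bigr)+o(|w|).
\end{equation}
Thus $\psi_b$ takes, at points of $\Omega$ close to $p$, all small nonzero values in any closed subsector of the half-plane $\{w:\re(w\,h_b(p))<0\}$.

Besides $b=1$, we shall use the following denominators. Given distinct points $p_1,p_2$, choose a complex affine function $\ell$ with $\ell(p_1)=0$ and $\ell(p_2)=1$, and put
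\begin{equation}\label{E:tilt}
b=1+i\epsilon\ell
\end{equation}
with $\epsilon>0$ small. Then $\re b>0$ on $\Ob$, $\arg b(p_1)=0$, and $\arg b(p_2)=\arctan\epsilon$.

We first show that $T$ is connected. Otherwise $T$ lies in the union of disjoint open sets $W_1,W_2$, and there are points $p_j\in T\cap W_j$. Choose $b$ as in \eqref{E:tilt} so that $h_b(p_1)/h_b(p_2)$ is not a negative real number. The two half-planes then overlap, so some $w$ has $\re(w\,h_b(p_j))<0$ for $j=1,2$. For small $t>0$, the set $\Omega\cap\{\psi_b=tw\}$ lies in $W_1\cup W_2$ by compactness, and it meets both $W_1$ and $W_2$ by \eqref{E:sector}. This set is a hyperplane section of $\Omega$, contrary to (C3).

Next, we claim that for every $b$ the set $h_b(T)$ lies in a closed half-plane bounded by a line through $0$. If not, every direction $w$ has $\re(w\,h_b(p))<0$ for some $p\in T$. By \eqref{E:sector} and the compactness of the circle, $\psi_b(\Omega)$ then contains a punctured disc about $0$. Since it omits $0$, this contradicts (C2).

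Consequently $\arg h_b$ has a continuous branch on $T$ with oscillation at most $\pi$. As $T$ is connected, all its continuous branches have the same oscillation. Let $\vartheta$ be such a branch for $b=1$, and suppose that $\vartheta(p_2)-\vartheta(p_1)=\pi$ for some $p_1,p_2\in T$. With $b$ as in \eqref{E:tilt}, the function $\vartheta+\arg b$ is a continuous branch of $\arg h_b$ whose oscillation is at least $\pi+\arctan\epsilon$. This is impossible. Hence the oscillation of $\vartheta$ on the compact set $T$ is less than $\pi$, and the lemma follows.
\end{proof}

\begin{lemma}\label{L:push}
There are a continuous function $v:b\Omega\to\C$ and constants $c_1,t_2>0$ such that the affine functions
\[
a_{q,t}(z)=\xi(q)\cdot z-1-tv(q)
\]
satisfy $|a_{q,t}|\geq c_1t$ on $\Ob$ for all $q\in b\Omega$ and $0<t\leq t_2$. Moreover,
\begin{equation}\label{E:v}
\re\bigl(v(q)Xr(p)\bigr)>0\qquad\text{for all } q\in b\Omega,\ p\in T_q.
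\end{equation}
\end{lemma}

\begin{proof}
The set of pairs $(q,p)$ with $p\in T_q$ is compact. So a number $v$ that satisfies the conclusion of Lemma~\ref{L:halfplane} at $q$ also satisfies it at all nearby boundary points. For each $q$, the admissible numbers form a convex set. A partition of unity now gives a continuous function $v$ with \eqref{E:v}.

Suppose that no constants $c_1,t_2$ exist. Then there are $t_\nu\to0^+$, $q_\nu\to q$ in $b\Omega$, and $z_\nu\to p$ in $\Ob$ such that
\[
\lambda_\nu:=\xi(q_\nu)\cdot z_\nu=1+t_\nu v(q)+o(t_\nu).
\]
In particular $p\in T_q$. The point $z_\nu/\lambda_\nu$ lies on $\Pi_{q_\nu}$. On the other hand, $r(z_\nu)\leq0$ and \eqref{E:v} give
\[
r(z_\nu/\lambda_\nu)=r(z_\nu)-2t_\nu\re\bigl(v(q)Xr(p)\bigr)+o(t_\nu)<0
\]
for large $\nu$. This is a contradiction, because $\Pi_{q_\nu}$ misses $\Omega$.
\end{proof}

\begin{proposition}\label{P:convex}
The set $K=\Ob$ is uniformly $H$-convex and polynomially convex.
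\end{proposition}

\begin{proof}
For small $t>0$, let $E_t$ be the union of the hyperplanes $\{a_{q,t}=0\}$, $q\in b\Omega$. It is closed, because $b\Omega$ is compact. Let $D_t$ be the component of $\C^n\setminus E_t$ that contains $K$. Through each boundary point of $D_t$ passes a complex hyperplane that misses $D_t$, so $D_t$ is pseudoconvex. Since $\xi$ is bounded, Lemma~\ref{L:push} gives $K_{c_2t}\subset D_t$ with a constant $c_2>0$.

To bound $D_t$ from outside, consider the continuous map
\[
P_t:b\Omega\to E_t,\qquad P_t(q)=\bigl(1+tv(q)\bigr)q.
\]
There is a constant $C$ with $|P_t(q)-q|<Ct$. For $z\notin P_t(b\Omega)$, let $d(z)$ be the degree of the map
\[
q\longmapsto\frac{P_t(q)-z}{|P_t(q)-z|}
\]
from the oriented manifold $b\Omega$ to the unit sphere. If $\dist(z,b\Omega)\geq Ct$, the linear homotopy from $P_t$ to the inclusion of $b\Omega$ avoids $z$. For such $z$ we get $d(z)=1$ if $z\in\Omega$, and $d(z)=0$ if $z\notin\Omega$. The function $d$ is locally constant, and $D_t$ is a connected set that contains $0$ and misses $P_t(b\Omega)$. Hence $d=1$ on $D_t$ when $t$ is small. Therefore
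\begin{equation}\label{E:nbhd}
K_{c_2t}\subset D_t\subset K_{Ct},
\end{equation}
and $K$ is uniformly $H$-convex.

For polynomial convexity we use Oka's continuity argument. Let $P(K)$ be the uniform closure of the polynomials in $C(K)$. Fix a small $t$, and let $S$ be the set of $q\in b\Omega$ for which $a_{q,t}$ is invertible in $P(K)$. The set $S$ is open. It is also closed, because $1/a_{q,t}\in C(K)$ depends continuously on $q$.

To see that $S$ is not empty, take a point $q\in b\Omega$ farthest from the origin. There $Xr(q)>0$ and $\xi(q)=\bar q/|q|^2$. Thus $\re v(q)>0$ by \eqref{E:v}, and
\[
|\xi(q)\cdot z|\leq1<|1+tv(q)|\qquad(z\in K).
\]
A geometric series shows that $q\in S$. Since $b\Omega$ is connected, $S=b\Omega$.

It follows that no $a_{q,t}$ vanishes on the polynomial hull $\widehat K$, which is the spectrum of $P(K)$. The hull of a connected compact set is connected, so $\widehat K\subset D_t$. Letting $t\to0$ in \eqref{E:nbhd} gives $\widehat K=K$.
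\end{proof}

By Lemma~\ref{L:log} and Proposition~\ref{P:convex}, Theorem~\ref{T:Field} applies to $\Omega$. Since $\Ob$ is polynomially convex, it has a basis of compact polynomially convex neighborhoods. By the Oka--Weil theorem, a function holomorphic near $\Ob$ is therefore a uniform limit of polynomials on some neighborhood of $\Ob$, and hence a limit of polynomials in every $C^k(\Ob)$. This gives (i), (ii) and (iv). It also gives (iii), after multiplication by constants tending to $1$. The proof of Theorem~\ref{T:Main} is complete. \qed

\section{Remarks}\label{S:Remarks}

\subsection*{Maps into manifolds}
Let $\Omega$ be as in Theorem~\ref{T:Main} or Theorem~\ref{T:Field}, and let $Y$ be a complex manifold. Then every continuous map $f:\Ob\to Y$ that is holomorphic on $\Omega$ is a uniform limit of maps holomorphic near $\Ob$.

Indeed, near each boundary point, inward translates of $f$ give such an approximation locally. A theorem of Poletsky \cite{Pol13} says that if a compact set has a basis of Stein neighborhoods, then the graph of a map that is locally approximable in this sense has a Stein neighborhood. Embed this neighborhood as a closed submanifold of some $\C^N$. Approximate the $N$ components of the graph map, and compose the result with a holomorphic retraction onto the submanifold and with the projection to $Y$.

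\subsection*{Domains without Stein neighborhoods}
If $\Omega$ is pseudoconvex with $C^\infty$ boundary, Proposition~\ref{P:dense} holds without any assumption on the neighborhoods of $\Ob$. The forms $\alpha^m$ in its proof are defined near $\Ob$ and tend to $0$ in $C^\infty(\Ob)$. By Kohn's theorem \cite{Koh73}, $\dbar$ maps $C^\infty(\Ob)$ onto the $\dbar$-closed $(0,1)$-forms that are smooth on $\Ob$. The open mapping theorem then gives solutions $u^m$ tending to $0$ in $C^\infty(\Ob)$. The functions $H_j^m$ tend to $0$ with all derivatives on $L_j$, as before.

\subsection*{What remains open}
Theorem~\ref{T:Field} answers the question from \cite{FFW20} for the domains that carry a field with \eqref{E:transversal}. It does not settle the question for an arbitrary smooth pseudoconvex domain with uniformly $H$-convex closure. Suitable fields always exist locally, but the averages \eqref{D:Fj} formed with two different fields need not differ by a function that extends past the boundary.

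\end{document}
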